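\documentclass[a4paper,11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{coro}[pro]{Corollary}
\newtheorem{remark}[pro]{Remark}
\newtheorem{defi}[pro]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Esp}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bw}{\overline{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[1]{\smallskip\noindent{\it - #1}.}

\begin{document}

\title{Sharp Stability Results for Minimizers of Log-gas and Riesz Renormalized Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

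\begin{abstract}
In \cite{Leb} Lebl\'e proved that the randomly shifted lattice is the only stationary minimizer of the 1D Log-gas renormalized energy, by bounding the deviation of the two-point correlation function in terms of the square root of the energy excess. We show that the excess is in fact \emph{equal} to an explicit norm of this deviation. This gives a linear bound for $C^2$ test functions. We also determine, up to constants, the best bound in every H\"older class, for every size of the support and every value of the excess. We then prove the linear bound, for radial test functions, for all Riesz interactions in dimensions $1$, $8$ and $24$. It holds for the two-dimensional Coulomb renormalized energy as well, provided the triangular lattice is universally optimal, as was recently announced. In all these cases the lattice remains the only ground state after a small smooth radial perturbation of the interaction.
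\end{abstract}

\section{Introduction and statement of the results}
\subsection{Introduction}
Consider $N$ particles on the line with the Log-gas Hamiltonian
$$w_N(x_1,\dots,x_N)=-\sum_{i\neq j}\log|x_i-x_j|+N\sum_{i=1}^N V(x_i).$$
As $N\to\infty$, their microscopic arrangement is governed by the renormalized energy $W$ of Sandier and Serfaty \cite{SSlg}, which is minimal at $\Z$. Let $\bw(P)$ be the mean energy of a stationary process $P$. Lebl\'e \cite[Theorem 1]{Leb} proved that for $\varphi\in C^1_c(\R^2)$
\begin{equation}\label{old}
\Big|\int(\rho_{2,P}-\rho_{2,P_\Z})\varphi\Big|\le C_\varphi\,(\bw(P)+C)^{1/2}\,\big(\bw(P)-W(\Z)\big)^{1/2},
\end{equation}
where $\rho_2$ is the two-point correlation function and $P_\Z$ is the randomly shifted lattice. It follows that $P_\Z$ is the only stationary minimizer. The method was extended to one-dimensional Riesz gases in \cite{Leb2}, and quantitative convexity in the gaps gives uniqueness at positive temperature \cite{EHL}. To our knowledge the rate in \eqref{old} has not been improved.

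In higher dimension, Petrache and Serfaty \cite{PS} deduced from universal optimality \cite{CKMRV} that $E_8$ and the Leech lattice minimize the renormalized Riesz energies. Uniqueness of these ground states among isometry-invariant point processes is treated by Cohen, Cohn and Viazovska \cite{CCV}, and stability for the sphere packing problem by B\"or\"oczky, Radchenko and Ramos \cite{BRR}. In the plane, universal optimality of the triangular lattice has been announced in \cite{OAI}. Muratov and Simon \cite{MS} have announced a computer-assisted proof of its minimality for the Coulomb energy on tori. For separated configurations they bound the number of defective Voronoi cells by the excess, and they obtain a Korn inequality when there are no such cells.

This paper has two aims. The first is to find the optimal form of \eqref{old}. The second is to prove a bound with the optimal exponent in the dimensions where the convexity argument of \cite{Leb} is not available, for arbitrary stationary processes of finite energy.

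\subsection{The renormalized energy}
We follow \cite{SSlg} for $d=1$ and \cite{SS2d} for $d=2$. We view $\R^d$ as a subset of $\R^2$, and its Lebesgue measure $\lambda$ as a measure on $\R^2$. In any dimension, a configuration is a locally finite set $X\subset\R^d$. We write $N(A)=\#(X\cap A)$, $\square_R=[-R/2,R/2]^d$ and $B_R=B(0,R)$.

\begin{defi}
Let $d\in\{1,2\}$. The class $\A$ consists of the gradient fields $E$ on $\R^2$ such that
$$\dv E=2\pi(\nu-\lambda),\qquad \nu=\sum_{p\in X}\delta_p,$$
for a configuration $X\subset\R^d$ with $\sup_{R>1}R^{-d}N(\square_R)<\infty$. For $E\in\A$ we set
$$W(E,\chi)=\lim_{\eta\to0}\Big(\frac12\int_{\R^2\setminus\bigcup_p B(p,\eta)}\chi|E|^2+\pi\log\eta\sum_{p\in X}\chi(p)\Big),\qquad W(E)=\limsup_{R\to\infty}\frac{W(E,\chi_R)}{R^d}.$$
\end{defi}
The value of $W$ does not depend on the cut-offs $\chi_R$, and $W$ is bounded below \cite{SSlg,SS2d}. We take $\chi_R=\zeta_R^2$, where $0\le\zeta_R\le1$ is a smooth function of the first $d$ coordinates, equal to $1$ on $\square_{R-2}$, supported in $\square_R$, and bounded in $C^2$ uniformly in $R$. If $P$ is a probability measure on $\A$ which is stationary, that is, invariant under the translations of $\R^d$, we put $\bw(P)=\int W\,dP$. The law of $X$ is also denoted by $P$.

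\subsection{Periodic configurations and optimal lattices}
The field attached to a periodic configuration of density one is the gradient of its periodic potential. For $d=1$ and distinct points $a_1,\dots,a_N\in\R/N\Z$ its energy is \cite{BS}
\begin{equation}\label{per}
W=-\frac{\pi}{N}\sum_{i\neq j}\log\Big|2\sin\frac{\pi(a_i-a_j)}{N}\Big|-\pi\log\frac{2\pi}{N}.
\end{equation}
In particular $W(\Z)=-\pi\log2\pi$.

For $d=1,2,8,24$ we let $\Lambda$ be, respectively, $\Z$, the triangular lattice, $E_8$ and the Leech lattice, with covolume one. Let $G_t(x)=e^{-t|x|^2}$. We use universal optimality in the following form.
\begin{itemize}
\item[(U)] For every $t>0$, every periodic configuration of density one has $G_t$-energy per point (over ordered pairs) at least $\sum_{v\in\Lambda\setminus\{0\}}G_t(v)$.
\end{itemize}
This is a theorem for $d=1$ \cite[Proposition 9.6]{CK} and for $d=8,24$ \cite[Theorem 1.4]{CKMRV}. For $d=2$ it is claimed in the preprint \cite{OAI}, and \emph{we keep it as a hypothesis}.

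\subsection{Point processes and two-point functions}
We refer to \cite{DVJ} for Palm theory, spectral measures and ergodic theorems. Let $P$ be a stationary point process of intensity $\iota\in(0,\infty)$. Its Palm expectation $\Esp^0$ is defined by Campbell's formula
$$\Esp\sum_{x\in X\cap B}h(X-x)=\iota|B|\,\Esp^0h(X).$$
If $M(x,y,X)$ is invariant under simultaneous translations, and nonnegative or integrable, then
\begin{equation}\label{mtp}
\Esp^0\sum_{y\in X}M(0,y,X)=\Esp^0\sum_{x\in X}M(x,0,X).
\end{equation}
For $d=1$ we denote by $0=x_0<x_1<\cdots$ the nonnegative points of the Palm configuration. If $\iota=1$ and $X$ is almost surely nonempty, then $\Esp^0x_p=p$.

\begin{defi}
Let $P_\Lambda$ be the law of a uniform random translate of $\Lambda$. We set
$$\rho_P(F)=\Esp^0\sum_{x\in X\setminus\{0\}}F(x),\qquad \mu_P=\rho_P-\rho_{P_\Lambda}.$$
\end{defi}
The measure $\rho_P$ is even. It carries the same information as $\rho_{2,P}$, since for $\iota=1$
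\begin{equation}\label{reduce}
\int(\rho_{2,P}-\rho_{2,P_\Lambda})\varphi=\mu_P(F_\varphi),\qquad F_\varphi(v)=\int\varphi(x,x+v)\,dx .
\end{equation}
We call $P$ square-integrable if $\Esp N(B_1)^2<\infty$. This holds as soon as $\rho_P$ is finite near $0$. By the Cauchy--Schwarz inequality it implies $\sup_x\rho_P(B(x,1))<\infty$.

\begin{defi}
Let $P$ have intensity one. If $d=1$, its excess number variance is
$$V_P(\ell)=\Var N([0,\ell))-\{\ell\}(1-\{\ell\}),$$
where $\{\ell\}$ is the fractional part of $\ell$. If (U) holds and $\sigma$ is a positive Radon measure on $(0,\infty)$, its energy excess for the interaction $\int G_t\,d\sigma(t)$ is
$$\D_\sigma(P)=\int_0^\infty\mu_P(G_t)\,d\sigma(t).$$
\end{defi}
Both $V_P(\ell)$ and $\mu_P(G_t)$ are nonnegative, see Section \ref{prelim}. The choice $d\sigma=t^{s/2-1}dt$ corresponds to the Riesz interactions: $|x|^{-s}$ for $s>0$, $-\log|x|$ for $s=0$, and $-|x|^{-s}$ for $-2<s<0$. For periodic configurations, $\D_\sigma$ is then a constant multiple of the usual excess of renormalized energy \cite{PS,LR}.

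\subsection{Statement of the results}
Our first theorem replaces \eqref{old} by an identity. Let $\psi(t)=t-1-\log t$.

\begin{theo}\label{identity}
Let $d=1$ and let $P$ be a stationary probability measure on $\A$ with $\bw(P)<\infty$. Then
\begin{align}
\bw(P)-W(\Z)&=\pi\sup\big\{|\mu_P(F)|\ :\ F\in C^2_c(\R),\ v^2|F''(v)|\le1\text{ for all }v\big\}\label{norm}\\
&=\pi\int_0^\infty\frac{V_P(\ell)}{\ell^2}\,d\ell\;=\;2\pi\sum_{p=1}^\infty\Esp^0\psi\Big(\frac{x_p}{p}\Big).\label{sumrule}
\end{align}
In particular, if $\varphi\in C^2(\R^2)$ is supported in $[-T,T]^2$, then
\begin{equation}\label{linear}
\Big|\int(\rho_{2,P}-\rho_{2,P_\Z})\varphi\Big|\le T^3\,\|\partial_y^2\varphi\|_\infty\,\big(\bw(P)-W(\Z)\big).
\end{equation}
\end{theo}

The next theorem gives the best bound of this type in every smoothness class. Let $\Omega_\alpha(\delta,T)$ be the supremum of the left-hand side of \eqref{linear} over all $P$ with $\bw(P)-W(\Z)\le\delta$ and all $\varphi$ supported in $[-T,T]^2$ with $\|\varphi\|_{C^\alpha}\le1$.

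\begin{theo}\label{modulus}
For all $\alpha>0$, $\delta>0$ and $T\ge1$,
$$\Omega_\alpha(\delta,T)\asymp T^2\min(1,T\delta)^{\min(\alpha,2)/2}+\frac{T\delta}{\log(2+\delta/T)},$$
where the constants in the upper and lower bounds depend only on $\alpha$.
\end{theo}
Thus, for small excess, the exponent $1/2$ in \eqref{old} is the right one uniformly over the unit ball of $C^1$. The right exponent increases with the smoothness until it reaches $1$ at $C^2$. For large excess, \eqref{old} is off by a logarithm. Theorems \ref{identity} and \ref{modulus} are proved in Sections \ref{secid} and \ref{secmod}.

We now turn to other interactions and dimensions. Let
$$\|F\|_m=\sup_x\,(1+|x|)^m\big(|F|+|\nabla F|+|\nabla^2F|\big)(x).$$
Let $\dist_R(X)$ be the infimum of the $\tau\le1$ for which there is $Q\in O(d)$ such that every point of $X\cap B_R$ is within $\tau$ of $Q\Lambda$ and every point of $Q\Lambda\cap B_R$ is within $\tau$ of $X$. We set $\dist_R(X)=1$ if there is no such $\tau$.

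\begin{theo}\label{higher}
Let $d\in\{1,8,24\}$, or let $d=2$ and assume (U). Suppose that the support of $\sigma$ has an accumulation point in $(0,\infty)$, as it does for every Riesz interaction. There are $m=m(d)$ and $C=C(d,\sigma)$ such that every stationary point process $P$ of intensity one with $\D_\sigma(P)<\infty$ satisfies
\begin{align}
|\mu_P(F)|&\le C\,\|F\|_m\,\D_\sigma(P)&&\text{for all radial }F\in C^2(\R^d)\text{ with }\|F\|_m<\infty,\label{h1}\\
\Esp^0\big[\dist_R(X)^2\big]&\le C R^m\,\D_\sigma(P)&&\text{for all }R\ge1.\label{h2}
\end{align}
If $d=2$ and $P$ is a stationary probability measure on $\A$ of finite energy, both bounds hold with $\bw(P)-W(\Lambda)$ in place of $\D_\sigma(P)$.
\end{theo}

The power of $\D_\sigma$ is optimal, because all these quantities are linear in $\tau$ along a mixture $(1-\tau)P_\Lambda+\tau P$. The restriction to radial $F$ is needed when $d\ge2$, see Remark \ref{radial}. Linearity has a consequence that no smaller exponent would give: crystallization survives small perturbations of the interaction, which need not be completely monotone.

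\begin{coro}\label{unique}
In the setting of Theorem \ref{higher}, let $F$ be radial with $\|F\|_m<1/C$. Among stationary processes of intensity one and finite energy, the minimizers of $\D_\sigma(P)+\rho_P(F)$ are exactly the mixtures of the $P_{Q\Lambda}$, $Q\in O(d)$. If $d=2$, the point process of every stationary minimizer of $\bw$ is such a mixture.
\end{coro}

The proof of Theorem \ref{higher}, in Sections \ref{secrig} and \ref{sechigh}, uses (U) as a black box. Its main step is geometric: on radial functions, $\mu_P$ is controlled linearly by its values on three fixed test functions. These are then approximated by Gaussians, and the error is absorbed.

Theorem \ref{higher} is less precise than the one-dimensional results. The constant $C$ is not explicit, $m$ is not optimized, and a single Gaussian interaction is not covered. For non-periodic processes, we compare $\D_\sigma$ with an energy defined by electric fields only in the two logarithmic cases.

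\subsection{Connection with the Log-gas at low temperature}
The circular $\beta$-ensemble is the law of $N$ points on $\R/N\Z$ with density proportional to $\prod_{i<j}|2\sin(\pi(a_i-a_j)/N)|^\beta$. Its periodic extension $P_{N,\beta}$ is stationary. As $N\to\infty$ it converges to the $\mathrm{Sine}_\beta$ process, normalized to have intensity one \cite{KS,Nak}. Theorem \ref{identity} gives a rate of crystallization $\beta^{-1}$, where \eqref{old} gives $\beta^{-1/2}$.

\begin{coro}\label{beta}
Let $\beta>0$ and let $P$ be $P_{N,\beta}$ or $\mathrm{Sine}_\beta$. For all $F\in C^2_c(\R)$,
$$|\mu_P(F)|\le\frac1\beta\,\sup_v v^2|F''(v)|.$$
For $P_{N,\beta}$ with $N\ge2$, the best constant is asymptotic to $(1-1/N)/\beta$ as $\beta\to\infty$.
\end{coro}

\section{Proof of the results}
\subsection{Preliminary positivity properties}\label{prelim}
The inequality $V_P\ge0$ below is due to Yamada \cite{Yam}. The decomposition of a kernel into tent functions is classical, see \cite{HS}.

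\begin{lem}\label{tent}
Let $d=1$ and let $P$ have intensity one. With $N=N([0,\ell))$ and $n=\lfloor\ell\rfloor$,
\begin{equation}\label{yam}
V_P(\ell)=\mu_P\big((\ell-|\cdot|)_+\big)=\Esp\big[(N-n)(N-n-1)\big]\ge0.
\end{equation}
Let $F(v)=\int_0^\infty(\ell-|v|)_+f(\ell)\,d\ell$ with $\int\ell^2|f|<\infty$. If $f\ge0$, or if $\int|f|V_P<\infty$, then
\begin{equation}\label{tentf}
\mu_P(F)=\int_0^\infty f\,V_P.
\end{equation}
\end{lem}
\begin{proof}
Campbell's formula gives $\Esp[N(N-1)]=\rho_P((\ell-|\cdot|)_+)$, and $\Esp N=\ell$. Under $P_\Z$ we have $N\in\{n,n+1\}$ and $\Var N=\{\ell\}(1-\{\ell\})$. This gives both equalities in \eqref{yam}, and a product of two consecutive integers is nonnegative. Since $\rho_{P_\Z}((\ell-|\cdot|)_+)\le\ell^2$, \eqref{tentf} follows from Fubini's theorem.
\end{proof}

\begin{lem}\label{gauss}
Assume (U). If $P$ is stationary of intensity one, then $\mu_P(G_t)\ge0$ for all $t>0$.
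\end{lem}
\begin{proof}
We may assume $\rho_P(G_t)<\infty$, so that $P$ is square-integrable. Divide a cube of side $nL$ into $n^d$ cubes of side $L$. Fill them with independent copies of $X\cap\square_L$, and extend periodically. As $n\to\infty$ the density $\iota_n$ of this configuration tends to $1$ in probability. By (U) and scaling, its energy per unit volume $e_n$ is at least $\iota_n\sum_{v\in\Lambda\setminus\{0\}}G_t(\iota_n^{-1/d}v)$ when $\iota_n>0$. Hence $\liminf\Esp e_n\ge\rho_{P_\Lambda}(G_t)$ by Fatou's lemma.

Pairs of points in the same small cube contribute at most $\rho_P(G_t)$ to $\Esp e_n$. Pairs in independent cubes contribute at most $L^{-d}\int_{\square_L}\int_{\square_L^c}G_t(x-y)=O(1/L)$. Pairs in two periodic images of one cube contribute $o(1)$ as $n\to\infty$. We let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\subsection{The energy in terms of the two-point function}
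We compute $\bw$ directly, without screening or periodic approximation. Smearing out the charges is a standard device \cite{RS}, and the link between energy and spectral measure is studied for $d=2$ in \cite{HL}. For $a>0$ let
$$g_a=\frac12\int_a^\infty G_t\,\frac{dt}{t}.$$

\begin{pro}\label{energy}
Let $d\in\{1,2\}$ and let $P$ be stationary and ergodic on $\A$, with $\bw(P)<\infty$. Then $P$ is square-integrable, has intensity one, and
$$\bw(P)-W(\Lambda)\ge\pi\lim_{a\to0}\mu_P(g_a).$$
The limit exists, and equality holds if $d=1$.
\end{pro}
\begin{proof}
When integrating over $\R^2$ we identify $\square_R$ with $\square_R\times\R^{2-d}$.

\step{Step 1: Splitting the field}
Let $\theta$ be a smooth radial probability density on $\R^2$ supported in the disc of radius $1/2$. Let $g=-\log|\cdot|$ and $k=g-g*\theta$. Then $k\ge0$ is supported in the same disc, and $-\Delta k=2\pi(\delta_0-\theta)$. Put
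$$\omega=\nu-\lambda,\qquad u=k*\omega,\qquad E_1=E*\theta.$$
Since $E$ is a gradient, $E=E_1-\nabla u$. Moreover $\dv E_1=2\pi\,\theta*\omega$ and $-\Delta u=2\pi(\omega-\theta*\omega)$. Near $p\in X$ the function $u+\log|\cdot-p|$ is Lipschitz, and its value at $p$ is
$$u^*(p)=\sum_{q\in X\setminus\{p\}}k(p-q)-\lambda(k)-g*\theta(0).$$
We expand $|E_1-\nabla u|^2$ and integrate by parts in the two terms containing $u$. These terms have compact support once multiplied by $\chi_R$. The circle $\partial B(p,\eta)$ contributes $\pi\chi_R(p)(u^*(p)-\log\eta)+o(1)$, and we obtain
\begin{equation}\label{split}
W(E,\chi_R)=\int\chi_R\,d\e+\int u\,E_1\cdot\nabla\chi_R+\frac14\int u^2\Delta\chi_R,
\end{equation}
where $\e$ is the stationary random measure
$$\e=\tfrac12|E_1|^2+\pi\sum_{p\in X}u^*(p)\delta_p-\pi u\lambda+\pi u\,(\theta*\omega).$$
We write $\e=\e_++\e_0$ with
$$\e_+=\tfrac12|E_1|^2+\pi\sum_{p\neq q}k(p-q)\,\delta_p+\pi(k*\nu)(\theta*\nu)\ge0.$$
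The remainder $\e_0$ is affine in $\nu$, and $|\e_0|(\square_R)\le C(R^d+N(\square_{R+2}))$ for $R\ge1$.

\step{Step 2: The boundary terms are negligible}
By the ergodic theorem and the definition of $\A$, the intensity $\iota$ is finite. Let $H(R)=R^d+\sum_cN(c)^2$, where $c$ runs over the unit cubes of the integer grid contained in $\square_R$. We denote by $C_X$ constants which may depend on $X$. Then $R^d\le H(R)\le C_XR^{2d}$ for $R\ge1$. Since $k$ is bounded below by a positive constant near $0$, we also have
$$H(R-6)\le C\int\chi_R\,d\e_++C_XR^d.$$
Using $|\nabla\chi_R|^2\le C\chi_R$, we bound the absolute values of the last two terms of \eqref{split} by
$$\frac14\int\chi_R|E_1|^2+C\int_{\square_R\setminus\square_{R-2}}u^2\ \le\ \frac12\int\chi_R\,d\e_++C\big(H(R+6)-H(R-6)\big).$$
As $H$ is increasing and grows polynomially, $H(R+6)/H(R-6)\to1$ along some sequence $R\to\infty$. Along this sequence,
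$$W(E,\chi_R)\ge\frac14\int\chi_R\,d\e_+-C_XR^d.$$
Since $W(E)<\infty$ almost surely, the ergodic theorem gives $\Esp\,\e_+(\square_1)<\infty$. Hence $P$ is square-integrable, $\rho_P(k)<\infty$, and $\Esp\int_{\square_1}(u^2+|E_1|^2)<\infty$. By the ergodic theorem again, the last two terms of \eqref{split} are almost surely $o(R^d)$, and
\begin{equation}\label{mean}
\bw(P)=\Esp\,\e(\square_1).
\end{equation}

\step{Step 3: The smooth part of the field}
We use the convention $\hat f(\xi)=\int f(z)e^{-2i\pi\xi\cdot z}dz$. Let $\gamma$ be the autocorrelation of $\omega$, defined by $\Esp[\omega(dx)\,\omega(x+dv)]=dx\,\gamma(dv)$. Its Fourier transform on $\R^d$ is a positive tempered measure $S$, and $S(\{0\})\ge(\iota-1)^2$. Its Fourier transform as a measure on $\R^2$ is $\tilde S=S\otimes d\xi_2$ if $d=1$, and $\tilde S=S$ if $d=2$.

The function $J(z)=\Esp\int_{\square_1}E_1(z'+z)\cdot E_1(z')\,dz'$ is continuous and positive definite on $\R^2$. It is thus the Fourier transform of a finite positive measure $M$. The matrix $\nabla E_1$ is symmetric, and by stationarity derivatives may be moved from one factor to the other. Therefore $-\Delta J$ is, as a distribution, the autocorrelation $4\pi^2\,\theta*\theta*\gamma$ of $\dv E_1$. This means that
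$$|\xi|^2M=\hat\theta^2\,\tilde S.$$
It follows that $S(\{0\})=0$. This is immediate if $d=2$. If $d=1$ it holds because $M$ is finite while $\xi_2^{-2}$ is not integrable at $0$. So $\iota=1$, $\gamma=\delta_0+\rho_P-\lambda$, and
\begin{equation}\label{J0}
J(0)=M(\{0\})+\int\hat\theta^2\,|\xi|^{-2}\,d\tilde S.
\end{equation}
If $d=1$, the function $j(y)=(\Esp|E_1(0,y)|^2)^{1/2}$ is in $L^2(\R)$. Hence $|J(x,y)|\le\int j(y'+y)j(y')\,dy'$ tends to $0$ as $|y|\to\infty$, uniformly in $x$. Since $M(\{0\})$ is the limit of the means of $J$ over large squares, it vanishes in this case.

\step{Step 4: Conclusion}
Let $k_2=k+k*\theta$. We have $\Esp\,\omega=0$ and $\Esp\int_{\square_1}u\,(\theta*\omega)=\gamma(k*\theta)$. So \eqref{mean} becomes
$$\bw(P)=\tfrac12J(0)+\pi\rho_P(k_2)+c,$$
with $c$ independent of $P$. The Fourier transform of $g_a-k_2$ on $\R^2$ is the Schwartz function
$$\frac{\hat\theta(\xi)^2-e^{-\pi^2|\xi|^2/a}}{2\pi|\xi|^2}.$$
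By \eqref{J0} and dominated convergence, $\pi\gamma(g_a-k_2)\to\frac12(J(0)-M(\{0\}))$ as $a\to0$. Hence
$$\bw(P)=\tfrac12M(\{0\})+\lim_{a\to0}\big(\pi\rho_P(g_a)+c_a\big),$$
with $c_a$ independent of $P$. The same formula holds for $P_\Lambda$, whose periodic field has mean zero, so that $M(\{0\})=0$. We subtract the two formulas.
\end{proof}

\subsection{Consequences for one-dimensional correlation functions}\label{secid}
\begin{proof}[Proof of Theorem \ref{identity}]
Assume first that $P$ is ergodic. For $\ell>0$ we have $g_a'(\ell)=-e^{-a\ell^2}/\ell$. Applying \eqref{tentf} with $f=g_a''$ gives
$$\mu_P(g_a)=\int_0^\infty(1+2a\ell^2)\,e^{-a\ell^2}\,\frac{V_P(\ell)}{\ell^2}\,d\ell.$$
The factor $(1+2a\ell^2)e^{-a\ell^2}$ is positive, uniformly bounded, and tends to $1$ as $a\to0$. Proposition \ref{energy} and Fatou's lemma show that $\int V_P/\ell^2<\infty$. Dominated convergence then gives
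$$\bw(P)-W(\Z)=\pi\int_0^\infty V_P(\ell)\,\ell^{-2}\,d\ell.$$
For general $P$, almost every ergodic component has finite energy and hence intensity one. By \eqref{yam} and Tonelli's theorem, the formula can be integrated over the components.

\step{The gap formula}
By \eqref{yam}, $V_P(\ell)\ge\lfloor\ell\rfloor^2P(X=\emptyset)$. So $X$ is almost surely nonempty and $\Esp^0x_p=p$. Therefore
$$V_P(\ell)=2\sum_{p\ge1}\Esp^0\big[(\ell-x_p)_+-(\ell-p)_++(x_p-p)\ind_{\ell>p}\big].$$
The bracket equals $|\ell-x_p|$ for $\ell$ between $p$ and $x_p$, and vanishes otherwise. Its integral against $\ell^{-2}d\ell$ is $\psi(x_p/p)$. This proves \eqref{sumrule}.

\step{The norm formula}
Since $\mu_P$ is even, we may restrict \eqref{norm} to even $F$. Then \eqref{tentf} with $f=F''$ shows that the supremum is at most $\int V_P/\ell^2$.

Conversely, let $\zeta\in C_c^\infty(0,\infty)$ with $0\le\zeta\le1$, and let $b$ be a smooth probability density supported in $[1,2]$. Put
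$$f(\ell)=\frac{\zeta(\ell)}{\ell^{2}}-\frac{A}{\tau}\,b\Big(\frac{\ell}{\tau}\Big),\qquad A=\int_0^\infty\frac{\zeta(\ell)}{\ell^2}\,d\ell.$$
Since $\int f=0$, the function $F$ of Lemma \ref{tent} is constant near $0$, and so $F\in C^\infty_c(\R)$. The second term of $f$ is $O(\tau)\ell^{-2}$ and is supported in $[\tau,2\tau]$. Thus $\ell^2|f|\le1$ for small $\tau$, and $\mu_P(F)\to\int\zeta V_P/\ell^2$ as $\tau\to0$. Letting $\zeta$ increase to $1$ proves \eqref{norm}.

Finally, $v^2|F_\varphi''(v)|\le v^2(2T-|v|)_+\|\partial_y^2\varphi\|_\infty\le\frac{32}{27}T^3\|\partial_y^2\varphi\|_\infty$. Together with \eqref{reduce} this gives \eqref{linear}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{beta}]
For independent uniform points, the product defining $P_{N,\beta}$ has mean $\Gamma(1+\beta N/2)/\Gamma(1+\beta/2)^N$, see \cite{For}. We differentiate its logarithm in $\beta$ and use \eqref{per} to get
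$$\bw(P_{N,\beta})-W(\Z)=\pi\big(h(\beta/2)-h(\beta N/2)\big),\qquad h(x)=\frac{\Gamma'(1+x)}{\Gamma(1+x)}-\log x.$$
It is classical that $0<h(x)<1/(2x)$ and that $h(x)\sim1/(2x)$ at infinity. So the claims about $P_{N,\beta}$ follow from \eqref{norm}. The bound $\int V_P/\ell^2\le1/\beta$ passes to $\mathrm{Sine}_\beta$ by \eqref{yam} and Fatou's lemma, and we conclude with \eqref{tentf}.
\end{proof}

\subsection{The optimal bound in H\"older classes}\label{secmod}
\begin{proof}[Proof of Theorem \ref{modulus}]
In this proof the constants depend only on $\alpha$.

\step{Step 1: Upper bound}
We may assume $\alpha\le2$. Let $P$ have excess at most $\delta$, and put
$$A=2+\frac\delta T,\qquad F_0(v)=\int_{3T}^{3TA}(\ell-|v|)_+\frac{d\ell}{\ell^2}.$$
On $[-3T,3T]$ we have $F_0\ge\psi(1/A)\ge c\log A$. Moreover $\rho_{P_\Z}(F_0)\le3TA$, and $\mu_P(F_0)\le\delta/\pi$ by \eqref{tentf} and \eqref{sumrule}. Hence
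\begin{equation}\label{mass}
|\mu_P|([-3T,3T])\le C\Big(T+\frac{\delta}{\log(2+\delta/T)}\Big).
\end{equation}
The function $F=F_\varphi$ is supported in $[-2T,2T]$, and $\|F\|_{C^\alpha}\le CT$. If $T\delta\ge1$, the upper bound follows from \eqref{mass}.

If $T\delta<1$, let $F_h$ be the convolution of $F$ with an even mollifier at scale $h=(T\delta)^{1/2}$. It is supported in $[-3T,3T]$, with $\|F-F_h\|_\infty\le CTh^\alpha$ and $\|F_h''\|_\infty\le CTh^{\alpha-2}$. We apply \eqref{mass} to $F-F_h$ and \eqref{norm} to $F_h$, and find
$$|\mu_P(F)|\le CT^2h^\alpha+CT^3h^{\alpha-2}\delta\le CT^2(T\delta)^{\alpha/2}.$$

\step{Step 2: Lower bound by a long wave}
Let $n=\lfloor T\rfloor$ and $0<\tau\le1/10$. Let $P$ be the law of a uniform translate of the periodic configuration $a_j=j+\tau\cos(\pi j/n)$, $j\in\Z$. The spacing errors are
$$b_{p,j}=a_{j+p}-a_j-p=-2\tau\sin\frac{\pi p}{2n}\,\sin\frac{\pi(2j+p)}{2n}.$$
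Thus $|b_{p,j}|\le\tau\min(2,\pi p/n)$. Since $\psi(1+t)\le t^2$ for $|t|\le1/2$, \eqref{sumrule} bounds the excess by $C\tau^2/T$. It is at most $\delta$ if we choose $\tau=c\min(1,T\delta)^{1/2}$.

Fix a smooth $0\le\zeta\le1$ supported in $(-1,1)$ and equal to $1$ on $[-3/4,3/4]$. Let $w$ be the $1$-periodic function given on $[-1/2,1/2]$ by
$$w(v)=\tau^{\alpha-2}v^2\zeta(v/4\tau)\quad\text{if }\alpha<2,\qquad w(v)=v^2\zeta(3v)\quad\text{if }\alpha\ge2.$$
By scaling $\|w\|_{C^\alpha}\le C$. So $\varphi(x,y)=c\,\zeta(x/T)\zeta(y/T)w(y-x)$ is admissible for small $c$. The function $F_\varphi$ is nonnegative and vanishes on $\Z$, and $F_\varphi(v)\ge cTw(v)$ for $|v|\le6T/5$. For $n/2\le p\le n$ the mean of $b_{p,j}^2$ over $j$ is at least $\tau^2$, so that $\Esp^0w(x_p)\ge\tau^{\min(\alpha,2)}$. Summing over these $p$ gives
$$\mu_P(F_\varphi)\ge cT^2\tau^{\min(\alpha,2)},$$
which is the first term in the theorem.

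\step{Step 3: Lower bound by clusters}
As long as $\delta/T$ is bounded, the second term is at most a constant times the first. So we may assume that $\delta/T$ is large. For an integer $N\ge2T$, let $P_N$ be the law of a uniform translate of the $N$-periodic configuration with $a_j=jT/N$, $1\le j\le N$. We have $|2\sin(\pi(a_i-a_j)/N)|\ge4T|i-j|/N^2$ and $\sum_{i\ne j}\log(N/|i-j|)\le CN^2$. By \eqref{per} the excess is at most $C_1N\log(N/T)$, for a constant $C_1\ge1$.

Take $\varphi=c\,\zeta(x/T)\zeta(y/T)$. Then $0\le F_\varphi\le CT$, and $F_\varphi\ge cT$ on $[-T,T]$. Hence
$$\mu_{P_N}(F_\varphi)\ge cTN-CT^2.$$
We choose $N=\lfloor\delta/(C_1\log(\delta/T))\rfloor$. Then $N/T$ is large and the excess is at most $\delta$. This gives the second term.
\end{proof}

\begin{remark}
No such bound holds for the three-point function. Take $T=1$ in Step 3, so that $N([0,2])^3$ has mean at least $N^2$ under $P_N$. Give each $P_N$, $N\ge2$, the weight $\tau N^{-3}$, and give $P_\Z$ the remaining weight. The mixture has excess $O(\tau)$ and an infinite third moment.
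\end{remark}

\subsection{Rigidity near the lattice}\label{secrig}
From now on $d\in\{1,2,8,24\}$, and constants depend only on $d$ unless stated otherwise. We dilate space so that $\sqrt2\Lambda$ is one of the even lattices $A_1$, $A_2$, $E_8$, Leech. This only rescales $\sigma$ and the intensity. The squared lengths in $\Lambda$ are now integers, and the least positive one is $n_0\in\{1,2\}$. Let $K$ be the set of minimal vectors and $\kappa=\#K$. Let $\G\subset O(d)$ be the finite group preserving $\Lambda$. We use three facts.
\begin{itemize}
\item[(L1)] $K$ generates $\Lambda$, and $\G$ acts irreducibly on $\R^d$.
\item[(L2)] A set of vectors of squared length $n_0$, with mutual squared distances at least $n_0$, has at most $\kappa$ elements. If it has $\kappa$ elements, it equals $QK$ for some $Q\in O(d)$.
\item[(L3)] If $|z|^2\in\Z$ and $2z\cdot v\in\Z$ for all $v\in\Lambda$, then $z\in\Lambda$.
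\end{itemize}
For (L1) see \cite{CS}. Fact (L2) is elementary for $d\le2$. For $d=8,24$ it combines the kissing number theorem of Levenshtein and Odlyzko--Sloane with the uniqueness theorem of Bannai--Sloane \cite[Chapters 13 and 14]{CS}. In (L3), $\sqrt2z$ is a vector of even norm in the dual of $\sqrt2\Lambda$. The claim follows because $E_8$ and the Leech lattice are self-dual, while the norms in $A_1^*\setminus A_1$ and $A_2^*\setminus A_2$ are congruent to $1/2$ and $2/3$ modulo $2$.

Recognizing the lattice from the integrality of squared distances is the idea behind the uniqueness proofs in \cite{CKMRV}, and it is used quantitatively in \cite{BRR}. We need a local version with linear error.

Let $I=\{n_0,n_0+1,\dots\}$. Two points $y,z\in X$ are called \emph{neighbours} if $\big||y-z|^2-n_0\big|<1/2$.

\begin{lem}\label{shell}
There is $\eta_0>0$ with the following property. Suppose that all squared distances between distinct points among $y$ and its neighbours are within $\eta\le\eta_0$ of $I$. Then $y$ has at most $\kappa$ neighbours. If it has $\kappa$, they are the points $y+Q_yv+O(\eta)$, $v\in K$, for some $Q_y\in O(d)$.
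\end{lem}
\begin{proof}
The neighbours $z$ are $\frac12$-separated, so their number is bounded. Rounding the squared distances turns the Gram matrix of the vectors $z-y$ into a matrix $G$ at distance $O(\eta)$. There are finitely many possible $G$, and the Gram matrices of vectors of $\R^d$ form a closed set. So if $\eta_0$ is small, $G$ is itself such a Gram matrix, and (L2) applies to it.

Suppose there are $\kappa$ neighbours. Then $G$ is the Gram matrix of $K$. Let $A$ be the linear map sending $d$ independent vectors of $K$ to the corresponding vectors $z-y$. Then $A^{\mathsf T}A=\mathrm{Id}+O(\eta)$, so $A$ is within $O(\eta)$ of an orthogonal matrix $Q_y$. The other neighbours are located, up to $O(\eta)$, by their scalar products with these $d$ vectors.
\end{proof}

Let $r_0$ be the covering radius of $\Lambda$ plus $4$. We fix three radial functions in $C_c^\infty(\R^d)$:
\begin{itemize}
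\item $F_1\ge0$ vanishes on $\Lambda\setminus\{0\}$, and $F_1(x)\ge\dist(|x|^2,I)^2$ for $|x|\le r_0+2$. One may cut off $\sin^2(\pi|x|^2)$ and add a bump supported in $\{|x|^2<n_0\}$.
\item $0\le F_2\le1$ equals $1$ where $\big||x|^2-n_0\big|\le1/4$, and $0$ where $\big||x|^2-n_0\big|\ge1/2$.
\item $F_3(x)=(|x|^2-n_0)F_2(x)$.
\end{itemize}
They detect wrong distances, missing neighbours and dilation, respectively. For $y\in X$ put
$$a(y)=\sum_{z\in X\setminus\{y\}}F_1(z-y),\qquad n(y)=\sum_{z\in X\setminus\{y\}}F_2(z-y),\qquad b(y)=a(y)+(\kappa-n(y))_+.$$

\begin{lem}\label{rigid}
Let $x\in X$, $R\ge C$ and $\eta^2=\sum_{y\in X\cap B(x,2R)}b(y)$. If $R^2\eta\le c$, there is $Q\in O(d)$ such that, inside $B(x,R)$, every point of either of the sets $X$ and $x+Q\Lambda$ is within $CR^2\eta$ of the other set.
\end{lem}
\begin{proof}
For large $R$, all the points used below lie in $B(x,2R)$. If two of them are distinct and at distance at most $r_0+2$, their squared distance is within $\eta$ of $I$. Each of them has $n(y)>\kappa-1$, hence at least $\kappa$ neighbours. So Lemma \ref{shell} provides matrices $Q_y$. We make two observations.

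(i) \emph{Every $z\in X\cap B(y,r_0)$ is within $C\eta$ of $y+Q_y\Lambda$.} Let $z'=Q_y^{-1}(z-y)$. The numbers $|z'|^2$ and $|z'-v|^2$, $v\in K$, are within $C\eta$ of integers. So the same holds for $2z'\cdot v$ when $v$ is in $K$, and by (L1) when $v$ is in a fixed basis of $\Lambda$. Hence $z'$ is within $C\eta$ of a point $z''\in\frac12\Lambda^*$. There are finitely many possible $z''$, so $|z''|^2\in\Z$ if $\eta$ is small. By (L3), $z''\in\Lambda$.

(ii) \emph{Given $Q_y$ and a neighbour $y'$ of $y$, one can choose $Q_{y'}$ with $\|Q_{y'}-Q_y\|\le C\eta$.} Apply (i) to $y'$ and its neighbours. For each $v\in K$ we find $\gamma v\in K$ within $C\eta$ of $Q_y^{-1}Q_{y'}v$. Scalar products in $K$ lie in $\frac12\Z$, so $\gamma$ preserves them exactly. It thus extends to an element of $\G$, and we replace $Q_{y'}$ by $Q_{y'}\gamma^{-1}$.

Put $Q=Q_x$ and let $v\in\Lambda\cap B_{R+r_0}$. By (L1) there is a path $0=v_0,\dots,v_l=v$ in $\Lambda\cap B_{R+C}$, with steps in $K$ and $l\le CR$. Start from $y_0=x$. Let $y_{j+1}$ be the neighbour of $y_j$ close to $y_j+Q_{y_j}(v_{j+1}-v_j)$, and choose $Q_{y_{j+1}}$ by (ii). By induction,
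$$\|Q_{y_j}-Q\|\le Cj\eta,\qquad |y_j-x-Qv_j|\le Cj^2\eta.$$
In particular the $y_j$ stay in $B(x,R+C)$, and $x+Qv$ is within $CR^2\eta$ of $X$.

Conversely, let $z\in X\cap B(x,R)$, and choose $v\in\Lambda$ with $|z-x-Qv|\le r_0-4$. Then $|z-y_l|<r_0$. By (i), $z=y_l+Q_{y_l}w+O(\eta)$ for a bounded $w\in\Lambda$. So $z=x+Q(v+w)+O(R^2\eta)$.
\end{proof}

\subsection{Extension to Riesz interactions and higher dimensions}\label{sechigh}
The following estimate involves no energy and does not use (U).

\begin{pro}\label{three}
There are $C_0$ and $m$ such that the following holds. Let $P$ be a square-integrable stationary point process of positive intensity, and let
$$\ep=|\mu_P(F_1)|+|\mu_P(F_2)|+|\mu_P(F_3)|.$$
Then $|\mu_P(F)|\le C_0\|F\|_m\,\ep$ for radial $F$, and $\Esp^0[\dist_R(X)^2]\le C_0R^m\ep$ for $R\ge1$.
\end{pro}

Lemma \ref{rigid} alone would only give $\sqrt\ep$ in the first bound, because of the terms which are linear in the displacements. The main point is to show that their expectations reduce to the mean stretch of nearest-neighbour bonds. A resummation of this kind, for planar configurations, appears in Theil's work \cite{Theil}. Here we deduce it from the parallelogram law.

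\begin{proof}
\step{Step 1: The mean defect}
Cover $B_r$, $r\ge1$, by $Cr^d$ cells of diameter at most $1/2$. Since $F_1\ge1/2$ on $\{|x|\le 1/2\}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{count}
N(B_r)^2\le Cr^{2d}\Big(1+\sum_{y\in X\cap B_r}a(y)\Big).
\end{equation}
We claim that
$$\sum_{x\in X\cap B_1}(n(x)-\kappa)_+\le C\sum_{y\in X\cap B_3}a(y).$$
If the sum on the right is at most $\eta_0^2$, the left side vanishes by Lemma \ref{shell}. Otherwise we bound the left side by $N(B_3)^2$ and use \eqref{count}. Campbell's formula now gives $\Esp^0(n(0)-\kappa)_+\le C\,\Esp^0a(0)=C\mu_P(F_1)$. Since $\Esp^0n(0)-\kappa=\mu_P(F_2)$, we obtain
\begin{equation}\label{defect}
\Esp^0b(0)\le C\ep.
\end{equation}

\step{Step 2: Good and bad points}
It is enough to consider large $R$. Let $L=AR$, where $A\ge1$ is a constant fixed in Step 5. We write $O^*(Z)$ for a quantity bounded by $CL^{m'}Z$, with $C$ and $m'$ depending only on $d$. Put
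$$e(x)=\sum_{y\in X\cap B(x,10L)}b(y).$$
We call $x\in X$ \emph{good} if $e(x)\le c_0L^{-6}$, with $c_0$ a small constant, and \emph{bad} otherwise. Then
\begin{equation}\label{bad}
\Esp^0\big[e(0)\ind_{0\text{ good}}\big]+\Esp^0\big[N(B_{10L})\ind_{0\text{ bad}}\big]=O^*(\ep).
\end{equation}
To see this, let $e^*=\sum_{y\in X\cap B_{10L+1}}b(y)$. If $B_1$ contains a good point, then $N(B_1)\le C$ by \eqref{count}. So the sum of $e(x)$ over the good points of $B_1$ is at most $Ce^*$. If $B_1$ contains a bad point, then $e^*\ge c_0L^{-6}$. So by \eqref{count} the sum of $N(B(x,10L))$ over the bad points of $B_1$ is at most $N(B_{10L+1})^2=O^*(e^*)$. Campbell's formula and \eqref{defect} give \eqref{bad}.

By \eqref{mtp} and \eqref{bad} we also have
\begin{equation}\label{bad2}
\Esp^0\,\#\{y\in X\cap B_{10L}:\ y\text{ bad}\}=O^*(\ep).
\end{equation}
If $0$ is good, then $\dist_R(X)^2\le CL^4e(0)$ by Lemma \ref{rigid}. So \eqref{bad} proves the second claim of the proposition.

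\step{Step 3: Charts}
For a map $\phi$ from a subset of $\Lambda$ to $X$, let
$$h_\phi(v,w)=|\phi(v)-\phi(w)|^2-|v-w|^2.$$
For $L\le r\le4L$, an \emph{$r$-chart at $x$} is a map $\phi:\Lambda\cap B_r\to X$ with $\phi(0)=x$ and $|h_\phi|<1/4$. A \emph{chart} is a $4L$-chart.

Let $x$ be good. Then $X$ is $\frac12$-separated in $B(x,10L)$. Lemma \ref{rigid} with radius $5L$ gives an injection $\phi_0:\Lambda\cap B_{5L}\to X$ with $\phi_0(0)=x$, whose image contains $X\cap B(x,4L+1)$, and such that
\begin{equation}\label{chart}
|\phi_0(v)-x-Qv|\le CL^2\sqrt{e(x)},\qquad |h_{\phi_0}|\le CL^3\sqrt{e(x)}<\tfrac14.
\end{equation}
Any $r$-chart at $x$ can therefore be written $\phi_0\circ\gamma$. The map $\gamma$ fixes $0$ and changes squared distances by less than $1/2$. As these are integers, $\gamma$ is the restriction of a linear isometry. This isometry preserves $K$, so it belongs to $\G$.

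Thus the $r$-charts at a good point are exactly the restrictions of the maps $\phi_0\circ\gamma$, $\gamma\in\G$. There are $\#\G$ of them, each extends to a unique chart, and each satisfies \eqref{chart} with $Q\gamma$ in place of $Q$.

For a quantity $Z_\phi$ depending on a chart at $0$, we write
$$\langle Z_\phi\rangle=\Esp^0\Big[\ind_{0\text{ good}}\,\frac1{\#\G}\sum_{\phi\text{ chart at }0}Z_\phi\Big],\qquad q(v)=\langle h_\phi(v,0)\rangle .$$
The function $q$ is defined on $\Lambda\cap B_{4L}$. It is $\G$-invariant, and $q(0)=0$.

\step{Step 4: Changing the base point}
We claim that
\begin{equation}\label{reroot}
\langle h_\phi(v+w,v)\rangle=q(w)+O^*(\ep)\qquad\text{for }v\in\Lambda\cap B_L,\ w\in\Lambda\cap B_{2L}.
\end{equation}
Let $\phi$ be a chart at $x$, and suppose that $x$ and $y=\phi(v)$ are both good. Then $\phi(v+\cdot)$ restricts to a $2L$-chart at $y$, which extends to a unique chart $\phi'$. We have $\phi'(-v)=x$ and $h_\phi(v+w,v)=h_{\phi'}(w,0)$. The same construction applied to $\phi'$ and $-v$ gives a chart at $x$ which agrees with $\phi$ on $B_L$, and hence equals $\phi$. The roles of $x$ and $y$ are symmetric. So for good $x$ and $y$, the map $\phi\mapsto\phi'$ is a bijection from the charts at $x$ with $\phi(v)=y$ onto the charts at $y$ with $\phi'(-v)=x$.

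We apply \eqref{mtp} to
$$M(x,y,X)=\frac{\ind_{x,y\text{ good}}}{\#\G}\sum_{\phi\text{ chart at }x,\ \phi(v)=y}h_\phi(v+w,v).$$
This gives
$$\big\langle\ind_{\phi(v)\text{ good}}\,h_\phi(v+w,v)\big\rangle=\big\langle\ind_{\phi(-v)\text{ good}}\,h_\phi(w,0)\big\rangle.$$
Since $|h_\phi|<1/4$, removing the two indicators costs $O^*(\ep)$ by \eqref{bad2}. This proves \eqref{reroot}.

\step{Step 5: The mean stretch is almost a dilation}
Euler's identity for a quadrilateral gives, for $v,w\in\Lambda\cap B_L$,
\begin{multline*}
h_\phi(v+w,0)+h_\phi(v,w)=h_\phi(v,0)+h_\phi(w,0)+h_\phi(v+w,v)+h_\phi(v+w,w)\\
-|\phi(v+w)+\phi(0)-\phi(v)-\phi(w)|^2.
\end{multline*}
At a good point the last term is $O^*(e(0))$ by \eqref{chart}. We average and use \eqref{bad} and \eqref{reroot}:
\begin{equation}\label{para}
q(v+w)+q(v-w)=2q(v)+2q(w)+O^*(\ep).
\end{equation}
We now follow the Jordan--von Neumann argument. Let
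$$p(v,w)=\tfrac12\big(q(v+w)-q(v)-q(w)\big).$$
Take $u,v,w\in\Lambda\cap B_{L/2}$. Add the relations \eqref{para} for the pairs $(u+v,w)$ and $(u+w,v)$, and subtract the one for $(u,v-w)$. Then eliminate $q(v-w)$ with the one for $(v,w)$. The result is
$$p(u+v,w)=p(u,w)+p(v,w)+O^*(\ep).$$
Moreover $p$ is symmetric, $p(0,w)=0$, and $p(v,v)=q(v)+O^*(\ep)$ by \eqref{para}.

Fix a basis $(u_i)$ of $\Lambda$. Choose $A$ so that every $v=\sum v_iu_i$ satisfies $\sum|v_i||u_i|\le A|v|/2$. If $v\in\Lambda\cap B_R$, we can reach $v$ by adding vectors $\pm u_i$ one at a time without leaving $B_{L/2}$. Hence
$$q(v)=\sum_{i,j}v_iv_j\,p(u_i,u_j)+O^*(\ep).$$
We average this over $\G$. By (L1) every invariant quadratic form is a multiple of $|v|^2$. So there is a number $\tau$ such that $q(v)=\tau|v|^2+O^*(\ep)$ on $\Lambda\cap B_R$.

If $0$ is good, then $\sum_{y\in X}F_3(y)=\sum_{v\in K}h_\phi(v,0)$ for every chart $\phi$ at $0$. By \eqref{bad},
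$$\kappa n_0\tau=\sum_{v\in K}q(v)+O^*(\ep)=\mu_P(F_3)+O^*(\ep)=O^*(\ep).$$
We conclude that
\begin{equation}\label{qsmall}
q(v)=O^*(\ep)\qquad\text{for all }v\in\Lambda\cap B_R.
\end{equation}

\step{Step 6: Conclusion}
Let $F(x)=f(|x|^2)$ be supported in $B_{R-1}$, with $\|F\|_{C^2}\le1$. Then $f'$ and $f''$ are bounded by a constant on $[1/2,\infty)$. If $0$ is good, Taylor's formula and \eqref{chart} give, for every chart $\phi$ at $0$,
$$\sum_{y\in X\setminus\{0\}}F(y)-\sum_{v\in\Lambda\setminus\{0\}}F(v)=\sum_{v\in\Lambda\cap B_R\setminus\{0\}}f'(|v|^2)\,h_\phi(v,0)+O^*(e(0)).$$
If $0$ is bad, the left side is $O^*(N(B_{10L}))$. We take expectations and use \eqref{bad} and \eqref{qsmall}. This gives $|\mu_P(F)|\le CR^{m'}\ep$ for some $m'$.

For a general radial $F$ we use a radial dyadic partition of unity. The $j$-th piece is supported in $B_{2^{j+1}}$ and has $C^2$ norm at most $C2^{-jm}\|F\|_m$. The bounds can be summed if $m>\max(m',d)$.
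\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
For $w$ bounded, measurable and compactly supported in $(0,\infty)$, let $G^w=\int G_t\,w(t)\,d\sigma(t)$. We first show that these functions are dense among the radial Schwartz functions for the norm $\|\cdot\|_m$.

Consider a continuous linear form which vanishes on all the $G^w$. Composing it with the average over $O(d)$, we get an $O(d)$-invariant tempered distribution $\Theta$. The function $t\mapsto\Theta(G_t)$ is analytic on $\{\operatorname{Re}t>0\}$. It vanishes on the support of $\sigma$, and hence identically. Differentiating at $t=1$ gives $\Theta(|x|^{2j}G_1)=0$ for all $j\ge0$. By invariance, $\Theta$ vanishes on the product of $G_1$ with any polynomial. These products are dense in the Schwartz space, so $\Theta=0$. Density follows from the Hahn--Banach theorem.

We may thus choose $w_1,w_2,w_3$, depending only on $d$ and $\sigma$, with $\|F_i-G^{w_i}\|_m\le1/(6C_0)$. If $\D_\sigma(P)<\infty$, then $\rho_P(G_t)<\infty$ for some $t$. So $P$ is square-integrable and $\ep<\infty$. By Lemma \ref{gauss} and Proposition \ref{three},
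$$|\mu_P(F_i)|\le|\mu_P(G^{w_i})|+|\mu_P(F_i-G^{w_i})|\le\|w_i\|_\infty\,\D_\sigma(P)+\frac{\ep}{6}.$$
We sum over $i$ and absorb the last term:
$$\ep\le2\sum_{i=1}^3\|w_i\|_\infty\,\D_\sigma(P).$$
Proposition \ref{three} now gives \eqref{h1} and \eqref{h2}.

Finally let $d=2$, in the original scaling, and take $d\sigma=dt/t$. By Lemma \ref{gauss}, $\mu_P(g_a)$ increases to $\frac12\D_\sigma(P)$ as $a\to0$. For ergodic $P$ of finite energy, Proposition \ref{energy} therefore gives intensity one and
\begin{equation}\label{planar}
\bw(P)-W(\Lambda)\ge\frac\pi2\,\D_\sigma(P).
\end{equation}
Integrating over the ergodic components extends this to every stationary $P$ of finite energy.
\end{proof}

\begin{remark}\label{radial}
For $d\ge2$, \eqref{h1} fails for non-radial $F$, even if $P_\Lambda$ is replaced by a mixture of its rotations depending on $P$. The function $F(x)=(x_1^2-x_2^2)F_3(x)$ vanishes on every $Q\Lambda$. Consider the lattice $\operatorname{diag}(e^\tau,e^{-\tau},1,\dots,1)\Lambda$. Its Riesz energy is smooth in $\tau$ and minimal at $\tau=0$, so its excess is $O(\tau^2)$. But the sum of $F$ over this lattice is $2\tau\sum_{v\in K}(v_1^2-v_2^2)^2+O(\tau^2)$, which is of order $\tau$ if the first axis contains a minimal vector.
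\end{remark}

\subsection{Uniqueness and persistence of the ground states}
\begin{proof}[Proof of Corollary \ref{unique}]
By \eqref{h1},
$$\D_\sigma(P)+\rho_P(F)\ge\rho_{P_\Lambda}(F)+(1-C\|F\|_m)\,\D_\sigma(P).$$
Every mixture of the $P_{Q\Lambda}$ attains the value $\rho_{P_\Lambda}(F)$. So these mixtures are minimizers, and every minimizer satisfies $\D_\sigma(P)=0$. By \eqref{planar}, the same equality holds for the minimizers of $\bw$ when $d=2$.

If $\D_\sigma(P)=0$, then \eqref{h2} shows that the Palm configuration almost surely has $\dist_R(X)=0$ for all $R$. By compactness of $O(d)$ it equals some $Q\Lambda$. Under $P$, the configuration is thus almost surely empty or an isometric copy of $\Lambda$. The first case has probability zero because the intensity is one. The lattice $X-X=Q\Lambda$ is unchanged when $X$ is translated. So the conditional law of $X$ given this lattice is stationary, and therefore equals $P_{Q\Lambda}$.
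\end{proof}

\end{document}
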